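\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[On the Gr\"otzsch--Nitsche and target comparison problems]{On the Gr\"otzsch--Nitsche, Teichm\"uller--Nitsche\\ and target comparison problems for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011, Iwaniec, Kovalev and Onninen asked which Gr\"otzsch rings $\G(s)$, and which
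Teichm\"uller rings $\T(s)$, can be mapped onto one another by harmonic homeomorphisms. They
also asked whether the existence of a harmonic homeomorphism between two rings survives
every enlargement of the target.

We answer the first two questions for all parameters, with no symmetry assumed of the maps. Put
\[
\Theta(s)=\min_{-1<c<0}\frac{1}{\pi\sqrt{|c|(1+c)(s-c)}}\int_0^s\frac{\sqrt{w(w+1)(s-w)}}{w-c}\,dw .
\]
Then $\T(s)$ maps harmonically onto $\T(t)$ if and only if $t\ge\Theta(s)$, and $\G(s)$ maps
harmonically onto $\G(t)$ if and only if $t>1+2\Theta\bigl((s-1)^2/4s\bigr)$. The proof
compares an arbitrary map with slit maps of the same dilatation, and then excludes symmetry
breaking among the slit maps.

The third question has a negative answer. Every nondegenerate ring maps harmonically onto a
suitable slit rectangle, but not onto the larger ring obtained by rounding out two sides of
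that rectangle.
\end{abstract}

\maketitle

\section{Background and motivation}

A conformal map between two rings, that is, doubly connected plane domains, exists exactly
when their moduli agree. For harmonic homeomorphisms the shape of the target matters as well.
The classical case is that of circular annuli. Nitsche \cite{Ni} conjectured, and Iwaniec,
Kovalev and Onninen \cite{IKO1} proved, that a ring $\Omega$ maps harmonically onto
$\{1<|w|<S\}$ if and only if $S\ge\cosh\Mod\Omega$. Here
$\Mod\{r<|z|<R\}=\log(R/r)$. For general targets, a necessary condition and a sufficient
condition were given in \cite{IKO2} in terms of the affine modulus $\Mod_@$, the supremum of
the moduli of all affine images. Kovalev and Li \cite{KL} showed that the sufficient condition
is not necessary for several classes of targets. We refer to \cite{CS,Du} for planar harmonic
mappings and to \cite{Ah} for extremal rings.

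Write
\[
\T(s)=\C\setminus\bigl([-1,0]\cup[s,\infty)\bigr)\quad(s>0),\qquad
\G(s)=\{|z|>1\}\setminus[s,\infty)\quad(s>1)
\]
for the Teichm\"uller and Gr\"otzsch rings. The following problems were posed in \cite{IKO2},
whose statements we number as in its arXiv version.

\begin{problem}[\cite{IKO2}, Question 5.1]\label{prob:rings}
Determine the pairs $(s,t)$ for which there is a harmonic homeomorphism of $\G(s)$ onto $\G(t)$
\textup{(}the Gr\"otzsch--Nitsche problem\textup{)}, and those for which there is one of
$\T(s)$ onto $\T(t)$ \textup{(}the Teichm\"uller--Nitsche problem\textup{)}.
\end{problem}

\begin{problem}[\cite{IKO2}, Problem 1.6, Target Comparison Principle]\label{prob:target}
Suppose that a ring $\Omega$ maps onto a ring $\Omega^*$ by a harmonic homeomorphism. Let
$\Omega^*_\circ\supset\Omega^*$ be a nondegenerate ring such that the inclusion is a homotopy
equivalence. Must there be a harmonic homeomorphism of $\Omega$ onto $\Omega^*_\circ$?
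\end{problem}

By \cite[Remark 5.2]{IKO2}, a harmonic homeomorphism of $\T(s)$ onto $\T(t)$ exists whenever
\begin{equation}\label{eq:known}
\frac{t+1}{t}\le\Bigl(\frac{s+1}{s}\Bigr)^{3/2}.
\end{equation}
The same construction is applied to double Teichm\"uller rings in \cite{KL}.

To describe the exact answer, put $Q(w)=w(w+1)(s-w)$ and, for $-1<c<0$,
\begin{equation}\label{eq:Theta}
I(c)=\int_0^s\frac{\sqrt{Q(w)}}{w-c}\,dw,\qquad Y(c)=\sqrt{-Q(c)},\qquad
\Theta(s)=\min_{-1<c<0}\frac{I(c)}{\pi Y(c)} .
\end{equation}
The quotient tends to $+\infty$ at both endpoints, locally uniformly in $s$. Hence the minimum
exists and $\Theta$ is continuous. The minimizing point is unique and is given by
\eqref{eq:cs} below. Theorem~\ref{thm:main} states that the two parts of
Problem~\ref{prob:rings} have the answers
\[
t>1+2\,\Theta\Bigl(\frac{(s-1)^2}{4s}\Bigr)\qquad\text{and}\qquad t\ge\Theta(s),
\]
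respectively. Theorem~\ref{thm:target} answers Problem~\ref{prob:target} in the negative, for
every source of finite modulus.

We use the following form of the dilatation. Let $p$ be holomorphic with $\re p>0$, and write
$z=\theta+i\sigma$. A harmonic map $f=u+iv$ is called a \emph{$p$-solution} if
\begin{equation}\label{eq:system}
u_\theta-iu_\sigma=p\,(v_\sigma+iv_\theta).
\end{equation}
Locally this means that $v=\im\varphi$ and $u=\re\int p\,d\varphi$ with $\varphi$ holomorphic.
The Jacobian is then $|\varphi'|^2\re p$. By Lewy's theorem \cite{Le}, an injective planar
harmonic map has nonvanishing Jacobian. So every sense-preserving injective harmonic map is a
$p$-solution for exactly one $p$.

For fixed $p$ the solutions form a real vector space. Near a zero $z_0$, a nonconstant solution
is asymptotic to $\Lambda_{z_0}(\alpha(z-z_0)^n)$ for some $\alpha\ne0$ and $n\ge1$, where
\[
\Lambda_{z_0}(w)=\re\bigl(p(z_0)w\bigr)+i\im w
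\]
is a sense-preserving real-linear map. Thus its zeros are isolated and have positive index.

Equation \eqref{eq:system} is the shear construction of Clunie and Sheil-Small \cite{CS}.
Comparing maps of equal dilatation by counting the zeros of their difference is a classical
device, close to the work of Hengartner and Schober \cite{HS} and to the fixed point index
method of He and Schramm \cite{He}. Harmonic maps with step boundary values were studied by
Sheil-Small \cite{SS}. We also have a recollection of work on the Teichm\"uller--Nitsche
problem by Bshouty, Lyzzaik, Rasila and Vasudevarao, which we have not been able to confirm or
consult. Nothing from it is used, and any overlap with Lemma~\ref{lem:model} or
Theorem~\ref{thm:main}(a) should be credited to those authors.

The paper is arranged as follows. Section~\ref{sec:model} constructs the symmetric maps that
define $\Theta$. Section~\ref{sec:slit} proves that non-symmetric slit maps do no better.
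Section~\ref{sec:main} passes to arbitrary injective maps and solves Problem~\ref{prob:rings}.
Section~\ref{sec:target} contains the counterexamples to target comparison, and
Section~\ref{sec:end} discusses what remains open. One algebraic identity is verified in
Appendix~\ref{app}.

\section{The symmetric model case}\label{sec:model}

Like the examples behind \eqref{eq:known}, the model maps preserve horizontal lines. Their
boundary values on the bounded slit are step functions.

\begin{lemma}\label{lem:model}
For $-1<c<0$, the function $p_c(w)=\sqrt{Q(w)}/(w-c)$ has a branch with positive real part in
$\T(s)$. The map
\[
h_c(w)=\frac1{\pi Y(c)}\Bigl(\re\int_0^wp_c\,dw+i\im w\Bigr)
\]
is a harmonic diffeomorphism of $\T(s)$ onto $\T(t)$ with $t=I(c)/(\pi Y(c))$. Consequently,
every $t\ge\Theta(s)$ is obtained in this way.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the cubic $Q(w)+\lambda(w-c)^2$ has one root in each of $[-1,c)$, $(c,0]$ and
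$[s,\infty)$. Hence $Q(w)/(w-c)^2$ omits $(-\infty,0]$ in $\T(s)$, and we let $p_c$ be its
principal square root. It is positive at the real points of $\T(s)$. On the upper edge of
$(-1,0)$ it has the values
\begin{equation}\label{eq:pc}
p_c(\xi+i0)=\frac{iY(\xi)}{\xi-c}.
\end{equation}

Define $u=\re\int_0^wp_c\,dw$ in the upper half-plane and extend it to $\T(s)$ by even
reflection. By \eqref{eq:pc}, $u=0$ on $(c,0]$ and $u=-\pi Y(c)$ on $[-1,c)$. Also $u(s)=I(c)$.

The function $u$ increases strictly along horizontal segments. At infinity,
$p_c^2=-w+\mathrm{const}+O(1/w)$ with a real constant. Thus on a horizontal line we have
$\re p_c\sim|w|^{1/2}$ at the left end and, if $\im w\neq0$,
$\re p_c\sim\frac12|\im w|\,|w|^{-1/2}$ at the right end. Therefore $u$ maps each non-real
horizontal line onto $\mathbb R$. It maps $(-\infty,-1)$ onto $(-\infty,-\pi Y(c))$ and $(0,s)$
onto $(0,I(c))$. This proves the first assertion. The last one follows from the intermediate
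value theorem.
\end{proof}

\begin{remark}
As $s\to0$, one has $I(c)\sim\pi s^2/(8|c|)$ for fixed $c$, and $I(c)\ge\pi s^2/(8(s+|c|))$ for
all $c$. As $s\to\infty$, one has $I(c)\sim\frac23s^{3/2}$ uniformly in $c$. Minimizing in $c$
gives
\begin{equation}\label{eq:asym}
\Theta(s)\sim\frac{25\sqrt5}{128}\,s^2\quad(s\to0),\qquad
\Theta(s)\sim\frac{4}{3\pi}\,s\quad(s\to\infty).
\end{equation}
The corresponding thresholds in \eqref{eq:known} are $s^{3/2}$ and $2s/3$.
\end{remark}

\section{A sharp inequality for non-symmetric slit maps}\label{sec:slit}

A slit map with a general dilatation need not be symmetric. Its deviation from symmetry is
measured by one real parameter $b$, which is forced by a period condition. We show that
$b\ne0$ is never advantageous.

\subsection{Uniformization}

Let $\langle\cdot\rangle$ denote the average over $(0,s)$ with respect to $dw/\sqrt{Q(w)}$. Put
\[
m=\langle w\rangle,\qquad V=\langle(w-m)^2\rangle,\qquad a=\frac{V}{m(m+1)(s-m)},\qquad \eps=a^2V,
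\]
and introduce the variable $x=a(m-w)$. The points $w=-1,0,s$ correspond to $e_1>e_2>0>e_3$. Set
\begin{gather*}
\Pi(x)=-(x-e_1)(x-e_2)(x-e_3),\qquad \gamma=e_1+e_2+e_3,\\
L=\int_{e_2}^{e_1}\frac{dx}{\sqrt\Pi},\qquad
\tau=\int_{e_3}^{e_2}\frac{dx}{2\sqrt{-\Pi}},\qquad \kappa=\frac{\pi}{2\tau}.
\end{gather*}
Let $x(z)$ be the Weierstrass-type elliptic function with periods $L$ and $2i\tau$ that
satisfies $x'^2=4\Pi(x)$ and $x(z)\sim-(z-i\tau)^{-2}$ at its pole. Then $w=m-x(z)/a$ maps the
cylinder
\[
\Cy=\{\theta+i\sigma:0<\sigma<\tau\}/L\mathbb Z
\]
conformally onto $\T(s)$. The bottom circle $\Gamma_0$ corresponds to $[-1,0]$, with $x(0)=e_1$
and $x(L/2)=e_2$. The top circle $\Gamma_1$ corresponds to $[s,\infty]$. The part
$0<\theta<L/2$ corresponds to the upper half-plane.

The average $\langle\cdot\rangle$ becomes the mean over a period of the vertical line
$\theta=L/2$. In particular $\langle x\rangle=0$ and $\langle x^2\rangle=\eps$. Averaging
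$x''=2\Pi'(x)$ gives $\Pi'(0)=3\eps$, and the choice of $a$ gives $\Pi(0)=-\eps$. Thus
\begin{equation}\label{eq:Pi}
\Pi(x)=-x^3+\gamma x^2+3\eps x-\eps .
\end{equation}
Define
\[
y=-\tfrac12x',\qquad \eta=\frac yx,\qquad Z(z)=\int_0^zx\,dz,\qquad
r(x)=1-\frac{\eps(2-3x)}{x^3}.
\]
The functions $y,\eta,Z$ are odd, $2i\tau$-periodic, and real on the lines $\sigma=0$ and
$\sigma=\tau$. For $Z$ this uses $\langle x\rangle=0$. From $y^2=\Pi(x)$ we get
\begin{equation}\label{eq:eta}
\eta^2=\gamma-x+\frac{3\eps}x-\frac{\eps}{x^2},\qquad \frac{d(\eta^2)}{dx}=-r(x),\qquad \eta'=x\,r(x).
\end{equation}

\begin{lemma}\label{lem:bounds}
We have $\gamma<e_1<2/3$. On $\Gamma_0$, where $e_2\le x\le e_1$, we have $r(x)<1$ and
\begin{equation}\label{eq:etabound}
\eta^2\le\kappa^2\,(1-x/e_1).
\end{equation}
\end{lemma}

\begin{proof}
The weight $Q^{-1/2}$ is the product of a decreasing function and a function symmetric about
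$s/2$. Hence $m<s/2$, which means $e_2+e_3<0$, or $\gamma<e_1$.

The involution $w+1\mapsto(s+1)/(w+1)$ of $(0,s)$ preserves $dw/\sqrt Q$. By the
arithmetic--geometric mean inequality, $m+1>\sqrt{s+1}$. Therefore
\[
r_1:=r(e_1)=-\frac{\Pi'(e_1)}{e_1^2}=\frac{(e_1-e_2)(e_1-e_3)}{e_1^2}=\frac{s+1}{(m+1)^2}<1 .
\]
By the definition of $r$, this says that $e_1<2/3$. Since $r$ increases on $(0,1)$, we have
$r\le r_1$ on $[e_2,e_1]$. So \eqref{eq:eta} gives $\eta^2\le r_1(e_1-x)$.

Finally, $1/\kappa$ is the mean of $(e_1-x)^{-1/2}$ with respect to the arcsine distribution on
$(e_3,e_2)$. The mean of $(e_1-x)^{-1}$ is $((e_1-e_2)(e_1-e_3))^{-1/2}$. The Cauchy--Schwarz
inequality yields $\kappa^2\ge e_1\sqrt{r_1}\ge e_1r_1$, and \eqref{eq:etabound} follows.
\end{proof}

\subsection{Slit maps and a formula for the gap}

Let $\eta_*=\max_{\Gamma_0}\eta$, attained at $\theta_*\in(0,L/2)$. By \eqref{eq:etabound},
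$\eta_*<\kappa$. For $|b|<\eta_*$ put
\[
\varphi_b=-\tfrac12x+bZ,\qquad \varphi_b'=y+bx .
\]
The elliptic function $\varphi_b'$ has order three. It changes sign at least twice on
$\Gamma_0$, and it runs from $-\infty$ to $+\infty$ along $i\tau+(0,L)$. Hence it has two simple
zeros on $\Gamma_0$, one simple zero $C\in i\tau+(0,L)$, and no others.

Let $J(b)=(A,B)$ be the interval containing $\theta_*$ on which $\varphi_b'>0$. Then
$\varphi_b'<0$ on $(B-L,A)$. This last interval contains $-\theta_*$, so by oddness it equals
$-J(-b)$.

Now let $p$ be holomorphic near $\overline\Cy$, with $H=\re p>0$. Choose
\begin{equation}\label{eq:b}
b=-\int_{\Gamma_0}Hy\,d\theta\Big/\int_{\Gamma_0}Hx\,d\theta ,
\end{equation}
so that $|b|<\eta_*$. Then
\[
f=u+iv=\re\int p\,d\varphi_b+i\im\varphi_b
\]
is a single-valued $p$-solution on $\overline\Cy\setminus\{i\tau\}$. We call it the \emph{slit
map} with pole $i\tau$. On both circles, $v=0$ and $du=H\varphi_b'\,d\theta$. Thus
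$f(\Gamma_0)=[u(A),u(B)]$ and $f(\Gamma_1\setminus\{i\tau\})\subset[u(C),\infty)$. Its slit
length and its gap are
\[
\ell=\int_A^BH\varphi_b'\,d\theta=\int_{B-L}^AH|\varphi_b'|\,d\theta,\qquad g=u(C)-u(B).
\]

To compute $g$, put $M=\eps^{-1}\int_0^Lx\,d\theta>0$ and
\begin{equation}\label{eq:W}
X=\frac{\eta-Z}{\eps},\qquad
W_b=\varphi_b'X+\frac1x-1=2+\frac{\gamma x-x^2+by-Z\varphi_b'}{\eps}.
\end{equation}
The two expressions for $W_b$ agree by \eqref{eq:Pi}. By \eqref{eq:eta}, $X'=-(2-3x)/x^2$. We
also write
\[
\rho=\sqrt{1-b^2/\kappa^2},\qquad \nu=\frac{3-\rho}2 .
\]

\begin{lemma}\label{lem:gap}
The function $W_b$ is holomorphic in $|\re z|<L$ and vanishes at $i\tau$. Moreover,
\begin{equation}\label{eq:gap}
Mg=\int_{B-L}^BHW_b\,d\theta-\int_{C-L}^CHW_b\,d\theta
\end{equation}
and
\begin{equation}\label{eq:top}
W_b(\theta+i\tau)\le\nu-1\qquad(|\theta|<L).
\end{equation}
For $b=0$ the inequality \eqref{eq:top} is strict unless $\theta=0$.
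\end{lemma}

\begin{proof}
Write $\omega=z-i\tau$. By the second expression in \eqref{eq:W}, $W_b$ can have poles only at
the poles of $x$. The function $X$ is odd in $\omega$, and $X'=-3\omega^2+O(\omega^4)$. Hence
$X=-\omega^3+O(\omega^5)$. Since $\varphi_b'\sim-\omega^{-3}$, the first expression shows that
$W_b$ is regular at $i\tau$ and vanishes there. Also $W_b$ is $2i\tau$-periodic, is real on the
lines $\sigma=0$ and $\sigma=\tau$, and satisfies
\begin{equation}\label{eq:jump}
W_b(z)-W_b(z-L)=-M\varphi_b'(z).
\end{equation}
Apply Cauchy's theorem to $pW_b$ on the parallelogram with vertices $B-L,B,C,C-L$ and take real
parts. By \eqref{eq:jump}, the two lateral sides contribute $-Mg$. This gives \eqref{eq:gap}.

Comparing periods, principal parts and vertical means, we find
$x=-\sum_{j\in\mathbb Z}\kappa^2\sinh^{-2}\bigl(\kappa(\omega-jL)\bigr)$. With
$q=e^{-2\kappa L}$ and $0<\re\omega<L$, it follows that
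\[
\varphi_b'=-4\kappa^2\sum_{n\ge1}\frac{n}{1-q^n}
\Bigl[(n\kappa+b)e^{-2n\kappa\omega}-(n\kappa-b)q^ne^{2n\kappa\omega}\Bigr].
\]
Expand $W_b$ in powers of $e^{2\kappa\omega}$ in the strip $|\re\omega|<L$. Equation
\eqref{eq:jump} determines all coefficients except the constant one:
\[
W_b=c_0-\sum_{n\ge1}c_n\Bigl[(n\kappa-b)e^{2n\kappa\omega}+(n\kappa+b)e^{-2n\kappa\omega}\Bigr],
\qquad c_n=\frac{4M\kappa^2nq^n}{(1-q^n)^2}>0 .
\]
Since $W_b(i\tau)=0$, we have $c_0=2\kappa\sum nc_n$, independently of $b$. Integration by parts
gives $\langle Zy\rangle=\frac12\langle x^2\rangle$, so
\[
c_0=\langle W_0\rangle=2-\frac{3\langle x^2\rangle}{2\eps}=\frac12 .
\]
For real $\omega$, the $n$-th bracket is at least $2\sqrt{n^2\kappa^2-b^2}\ge2n\kappa\rho$. Thus
$W_b\le(1-\rho)/2=\nu-1$. When $b=0$, equality requires $\omega=0$.
\end{proof}

\subsection{Exclusion of symmetry breaking}

For $\theta\in J(b)$ define
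\[
K(\theta,b)=\frac{W_b(\theta)-(\nu-1)}{\varphi_b'(\theta)}=X+\frac{1-\nu x}{x^2(\eta+b)},
\qquad G(b)=\min_{J(b)}K(\cdot,b).
\]
Since $1-\nu x\ge1-\frac32e_1>0$, the function $K$ tends to $+\infty$ as $\eta+b\to0$. The
computation in Appendix~\ref{app} gives
\begin{equation}\label{eq:deriv}
x^2(\eta+b)^2\,\partial_\theta K=\alpha-\beta x+\tfrac32(1-\rho)x^2+(3+\rho)\,b\,x\eta ,
\end{equation}
where $\alpha=2\gamma+3\eps(\rho+\nu)-2b^2$ and $\beta=3-\rho\gamma-3b^2$ are even in $b$.

\begin{lemma}\label{lem:sym}
If $0<|b|<\eta_*$, then $G(b)+G(-b)>2G(0)$. The sum tends to $+\infty$ as $|b|\to\eta_*$.
\end{lemma}

\begin{proof}
Consider $\Phi=K(\theta_1,b)+K(\theta_2,-b)$ on the bounded open set where $|b|<\eta_*$,
$\theta_1\in J(b)$ and $\theta_2\in J(-b)$. Let $x_j,\eta_j$ be the values at $\theta_j$, and put
\[
\xi_1=\eta_1+b>0,\qquad \xi_2=\eta_2-b>0 .
\]
At the boundary of this set one of the $\xi_j$ tends to zero, so $\Phi\to+\infty$. This proves
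the second assertion and shows that $\Phi$ attains its minimum. By symmetry, it remains to show
that $\Phi$ has no critical point with $b>0$. Suppose there is one.

Since $\eta_2>b$, inequality \eqref{eq:etabound} gives
\begin{equation}\label{eq:x2}
x_2<\rho^2e_1<\tfrac23\rho^2 .
\end{equation}
By \eqref{eq:deriv}, the equations $\partial_{\theta_1}\Phi=\partial_{\theta_2}\Phi=0$ read
\[
\frac\alpha{x_1}=\beta-\tfrac32(1-\rho)x_1-(3+\rho)b\eta_1,\qquad
\frac\alpha{x_2}=\beta-\tfrac32(1-\rho)x_2+(3+\rho)b\eta_2 .
\]
Subtract them, multiply by $x_1$, and use the second equation once more. The result is
\[
(x_1-x_2)N=(3+\rho)\,b\,x_1(\eta_1+\eta_2),
\]
where
\[
N=3-\rho\gamma-3b^2+(3+\rho)b\eta_2-\tfrac32(1-\rho)(x_1+x_2).
\]
Lemma~\ref{lem:bounds}, \eqref{eq:x2} and $\eta_2>b$ imply
\[
N>3-\tfrac23\rho-(1-\rho)(1+\rho^2)=2+\rho\bigl(\rho^2-\rho+\tfrac13\bigr)>2 .
\]
As $\eta_1+\eta_2=\xi_1+\xi_2>0$, we conclude that $0<x_1-x_2<\frac43b(\eta_1+\eta_2)$. Since
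$r<1$, \eqref{eq:eta} gives $\eta_2^2-\eta_1^2<x_1-x_2$. Hence $\eta_2-\eta_1<\frac43b$, that is,
\begin{equation}\label{eq:xi}
\xi_1-\xi_2>\tfrac23b .
\end{equation}

We now differentiate in $b$. Put $q_j=x_j\xi_j$ and note that $\nu'(b)=b/(2\kappa^2\rho)$. Using
$x_1>x_2$, we get
\begin{align*}
\partial_b\Phi&=\frac{1-\nu x_2}{q_2^2}-\frac{1-\nu x_1}{q_1^2}-\nu'\Bigl(\frac1{q_1}+\frac1{q_2}\Bigr)\\
&\ge\Bigl(\frac1{q_1}+\frac1{q_2}\Bigr)
\Bigl[\frac{1-\nu x_2}{x_2}\cdot\frac{\xi_1-\xi_2}{\xi_1\xi_2}-\nu'\Bigr].
\end{align*}
By \eqref{eq:etabound} and $\nu<1/e_1$,
\[
\xi_1\xi_2\le\Bigl(\frac{\eta_1+\eta_2}2\Bigr)^2\le\kappa^2(1-x_2/e_1)\le\kappa^2(1-\nu x_2).
\]
Together with \eqref{eq:x2} and \eqref{eq:xi}, this shows that the square bracket exceeds
\[
\frac b{\kappa^2}\Bigl(\frac1{\rho^2}-\frac1{2\rho}\Bigr)>0 .
\]
This contradicts $\partial_b\Phi=0$.
\end{proof}

\begin{theorem}\label{thm:slit}
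Every slit map satisfies
\begin{equation}\label{eq:slit}
\frac g\ell\ge\frac{G(b)+G(-b)}M\ge\frac{2G(0)}M=\Theta(s).
\end{equation}
The minimum in \eqref{eq:Theta} is attained only at
\begin{equation}\label{eq:cs}
c_s=m-\frac{2\gamma+6\eps}{a(3-\gamma)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $p$ is single-valued, $H$ has the same integral over $\Gamma_0$ and over $\Gamma_1$.
Lemma~\ref{lem:gap} therefore gives
\[
Mg\ge\int_{B-L}^BH\,\bigl(W_b-(\nu-1)\bigr)\,d\theta .
\]
On $(A,B)$ the integrand is at least $G(b)H\varphi_b'$. On $(B-L,A)=-J(-b)$ it is at least
$G(-b)H|\varphi_b'|$, because $W_b(-\theta)=W_{-b}(\theta)$ and
$\varphi_b'(-\theta)=-\varphi_{-b}'(\theta)$. With Lemma~\ref{lem:sym}, this proves both
inequalities.

To identify the constant, take $\theta\in J(0)=(0,L/2)$ and $c=w(\theta)$. As a function of $z$,
$p_c$ is elliptic and purely imaginary on $\Gamma_0\cup\Gamma_1$. It has simple poles at
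$\pm\theta$ and $i\tau$. Repeat the proof of \eqref{eq:gap} with $p=p_c$ and $b=0$, indenting
the contour at these poles. The measure $H\,d\theta$ is replaced by two equal masses $\mu>0$ at
$\pm\theta$ and a mass at $i\tau$, where $W_0=0$. Thus $Mg=2\mu W_0(\theta)$ and
$\ell=\mu\,y(\theta)$.

Up to a dilation and a translation, the map in question is $h_c$. Hence
\[
\frac{I(c)}{\pi Y(c)}=\frac{2K(\theta,0)}M .
\]
Finally, by \eqref{eq:deriv}, the only critical point of $K(\cdot,0)$ has
$x=(2\gamma+6\eps)/(3-\gamma)$.
\end{proof}

\begin{remark}
For $s=1$, numerical evaluation gives $c_s\approx-0.729$ and $\Theta(1)\approx0.218$. Condition
\eqref{eq:known} requires $t\ge0.546\ldots$ in this case.
\end{remark}

\section{Solution of the two mapping problems}\label{sec:main}

We first isolate the topological step. Let $D\supset[-1,0]$ be a compact convex set disjoint
from $[t,\infty)$, where $t>0$. Let $p$ be holomorphic near $\overline\Cy$ with $\re p>0$.

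A \emph{barrier} with pole $\zeta\in\Gamma_1$ is a $p$-solution $f$, continuous on
$\overline\Cy\setminus\{\zeta\}$, such that
\[
f(\Gamma_0)\subset D,\qquad f(\Gamma_1\setminus\{\zeta\})\subset[t,\infty),\qquad
f(z)=\Lambda_\zeta\bigl(\lambda(z-\zeta)^{-2}\bigr)+O(|z-\zeta|^{-1})
\]
for some $\lambda>0$. The barriers with a given pole form a convex set. Horizontal circles are
oriented by increasing $\theta$.

\begin{lemma}\label{lem:barrier}
Let $h$ be a $p$-solution near $\overline\Cy$ that omits $D\cup[t,\infty)$. Suppose that
$h|_{\Gamma_0}$ has winding number $-1$ about $D$. Then there is no family of barriers
$f_\zeta$, $\zeta\in\Gamma_1$, that is jointly continuous in $(\zeta,z)$ for $z\ne\zeta$.
\end{lemma}

\begin{proof}
Suppose that such a family exists. Fix $\zeta$ and put $F=f_\zeta-h$. Since $D$ is convex,
$F|_{\Gamma_0}$ has winding number $-1$ about $0$.

On $\Gamma_1\setminus\{\zeta\}$ the map $F$ omits $(-\infty,0]$, and its principal argument
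tends to $0$ at $\zeta$. Along a small half-circle passing below $\zeta$ from left to right,
$\arg F$ changes by $-2\pi+o(1)$. So the indented top circle also has winding number $-1$. The
indices of the zeros of $F$ therefore add up to zero. They are all positive, so $F$ has no
zeros.

Now put $\zeta(z)=\re z+L/2+i\tau$. The map $z\mapsto f_{\zeta(z)}(z)-h(z)$ is continuous and
zero-free on $\overline\Cy$. Its winding number on $\Gamma_0$ is $-1$, again by convexity. Its
winding number on $\Gamma_1$ is $0$, because it omits $(-\infty,0]$ there. This is impossible.
\end{proof}

\begin{theorem}\label{thm:into}
Let $D$ and $t$ be as above. Let $h$ be an injective harmonic map on $\T(s)$ that omits
$D\cup[t,\infty)$, and suppose that $D$ lies in the bounded component of the complement of the
image. Then $t\ge\Theta(s)$. If $(-1,0)$ lies in the interior of $D$, then $t>\Theta(s)$.
\end{theorem}

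\begin{proof}
There are four steps. The first proves the inequality. The second identifies the dilatation in
the case of equality. The last two use the thickness of $D$ to exclude that case.

\emph{Step 1: the inequality.} Regard $h$ as a map on $\Cy$. After a reflection of the target
and the substitution $z\mapsto i\tau-z$, if needed, $h$ is sense-preserving and horizontal
circles have winding number $-1$ about $D$. So $h$ is a $p$-solution with $H=\re p>0$ in $\Cy$.

The closed cylinder $\Cy_\delta=\{\delta\le\sigma\le\tau-\delta\}$ is similar to the one
associated with a parameter $s_\delta$, and $s_\delta\to s$ as $\delta\to0$. For
$\zeta\in\Gamma_1$, let $f_{\delta,\zeta}$ be the slit map of $\Cy_\delta$ with pole
$\zeta-i\delta$. It is obtained from Section~\ref{sec:slit} by translating $p$. Normalize it so
that its slit is $[-1,0]$, and let $t_\delta(\zeta)=g/\ell$.

These maps depend continuously on $\zeta$, and $f_{\delta,\zeta}$ is a barrier whenever
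$t_\delta(\zeta)\ge t$. By Lemma~\ref{lem:barrier}, for each small $\delta$ there is a $\zeta$
with $t_\delta(\zeta)<t$. Theorem~\ref{thm:slit} gives $\Theta(s_\delta)<t$, and hence
$\Theta(s)\le t$.

\emph{Step 2: the extremal dilatation.} From now on assume that $t=\Theta(s)$, and write
$c=c_s$. Call $\zeta\in\Gamma_1$ \emph{exceptional} if $t_{\delta_j}(\zeta_j)<t$ for some
sequences $\delta_j\to0$ and $\zeta_j\to\zeta$. By Step 1 there is an exceptional point.
Translate so that it is $i\tau$.

All the functions of Section~\ref{sec:slit} depend continuously on $s$, and the blow-up in
Lemma~\ref{lem:sym} is locally uniform in $s$. Hence that lemma and \eqref{eq:slit} force the
corresponding parameters $b_j$ to tend to $0$.

The measures $H\,d\theta$ on the two boundary circles of $\Cy_{\delta_j}$ converge weakly to the
Herglotz measures $\mu_0,\mu_1$ of $H$. These have the same positive mass. The kernels in
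\eqref{eq:gap} are continuous on the circles by \eqref{eq:jump}, since $\varphi_b'$ vanishes at
$B$ and $C$. We may therefore pass to the limit in \eqref{eq:b}, in \eqref{eq:gap} and in
$g<t\ell$. With $|\theta|\le L/2$ on both circles, this gives
\[
\int_{\Gamma_0}y\,d\mu_0=0,\qquad
\int_{\Gamma_0}\bigl(W_0-G(0)|y|\bigr)\,d\mu_0+\int_{\Gamma_1}(-W_0)\,d\mu_1\le0 .
\]
Both integrands in the inequality are nonnegative. The first vanishes only at the two points
$\pm\theta_c$ lying over $c$. The second vanishes only at $i\tau$. So $\mu_0$ consists of equal
masses at $\pm\theta_c$, and $\mu_1$ is concentrated at $i\tau$. It follows that
$p=\alpha_0p_c+i\beta_0$ with $\alpha_0>0$ and $\beta_0$ real.

The affine map $u+iv\mapsto u+\beta_0v+i\alpha_0v$ fixes the real axis and preserves the
hypotheses on $D$. After applying it, we may assume that $p=p_c$. An exceptional point must be a
pole of $p$, so $i\tau$ is the only one. Consequently, for any neighborhood $U'$ of $i\tau$ and
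all small $\delta$, the maps $f_{\delta,\zeta}$ with $\zeta\notin U'$ are barriers.

\emph{Step 3: a thickened model.} Suppose also that $(-1,0)$ lies in the interior of $D$. Let
$\psi\ge0$ be a smooth nonzero function supported in a short interval about $c$. Choose it
constant near $c$, nondecreasing to the left of $c$, and nonincreasing to the right. For small
$\lambda>0$ put
\[
k(\xi)=-\frac{\psi'(\xi)}{\xi-c}\ge0,\qquad
\phi(w)=w+\frac\lambda\pi\int\frac{\psi(\xi)}{\xi-w}\,d\xi,\qquad
F=u+iv=\re\int p_c\,d\phi+i\im\phi .
\]
By symmetry, $F$ is single-valued on $\T(s)$. Take $\lambda$ so small that $\phi'>0$ on
$[s,\infty)$ and $\phi'(c)=1-\frac\lambda\pi\int k\,d\xi>0$.

On the upper edge of $(-1,0)$ we have $v=\lambda\psi$. By \eqref{eq:pc}, $du=\lambda Yk\,d\xi$
there, apart from a jump $\pi Y(c)\phi'(c)$ at $c$. After the jump is filled with a horizontal
segment, the image of this edge is a graph with both ends on the real axis. Its slope is at most
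$\max_{\operatorname{supp}\psi}|\xi-c|/Y(\xi)$ in absolute value. The lower edge gives the
mirror image. The width $\ell$ of this closed curve and the gap $g=\int_0^sp_c\,\phi'\,dw$ are
\[
\ell=\pi Y(c)+\lambda\int\bigl(Y(\xi)-Y(c)\bigr)k\,d\xi,\qquad
g=I(c)+\frac\lambda\pi\int\bigl(I(\xi)-I(c)\bigr)k\,d\xi .
\]
The second formula follows from $\phi'(w)=1+\frac\lambda\pi\int\psi'(\xi)(\xi-w)^{-1}d\xi$ and
partial fractions. Since $c$ is the unique minimizer in \eqref{eq:Theta},
\[
g-t\ell=\frac\lambda\pi\int\bigl(I(\xi)-\pi t\,Y(\xi)\bigr)k\,d\xi>0 .
\]
We may thus dilate and translate $F$ so that both ends of the closed curve lie in $(-1,0)$ and
$F(s)>t$. If the support of $\psi$ was chosen short enough, the slope bound places the whole
curve in the interior of $D$.

\emph{Step 4: the missing barriers.} Regard $\phi$ as a function of $z$. For
$\zeta=\theta_0+i\tau$ with $\theta_0$ small, define on $\Cy_\delta$
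\[
\phi_{\delta,\zeta}(z)=(\phi+bZ)(z+i\delta-\theta_0).
\]
Choose the real number $b$ so that $\re\int p_c\,d\phi_{\delta,\zeta}$ has no period. This is
possible because $\re\oint p_c\,x\,dz=\int x\,d\mu_0>0$. Moreover, $b$ is continuous in
$(\delta,\theta_0)$ and tends to $0$ with $(\delta,\theta_0)$.

Let $F_{\delta,\zeta}$ be the resulting $p_c$-solution, normalized in the same way as $F$. As
$(\delta,\theta_0)\to0$, it converges to $F$ uniformly away from the three poles of $p_c$. It has
a pole of the required form at $\zeta-i\delta$.

On the top circle of $\Cy_\delta$, the map $F_{\delta,\zeta}$ is real. The derivative
$\phi_{\delta,\zeta}'$ changes sign there exactly once, near $\theta=L/2$. So the minimum of
$F_{\delta,\zeta}$ on that circle tends to $F(s)>t$.

On the bottom circle, only fixed small arcs about $\pm\theta_c$ need attention. On each of them,
$\re\phi_{\delta,\zeta}'$ has constant sign and $\im\phi_{\delta,\zeta}'=O(\delta)$, while
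$\int|p_c|\,d\theta=O(\log(1/\delta))$. Hence $\re F_{\delta,\zeta}$ is monotone on the arc up
to an error $O(\delta\log(1/\delta))$, and $\im F_{\delta,\zeta}$ tends to a constant. The image
of the arc therefore approaches the horizontal segment that fills the jump.

Thus $F_{\delta,\zeta}$ is a barrier for all small $\delta$ and all $\zeta$ in a fixed
neighborhood $U$ of $i\tau$. Let $0\le\chi\le1$ be a continuous function with compact support in
$U$ that equals $1$ near $i\tau$. For small $\delta$, Step 2 and convexity show that
\[
\chi(\zeta)F_{\delta,\zeta}+(1-\chi(\zeta))f_{\delta,\zeta},\qquad\zeta\in\Gamma_1,
\]
is a continuous family of barriers on $\Cy_\delta$. This contradicts Lemma~\ref{lem:barrier}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s>0$.
\begin{enumerate}
\item[(a)] For $t>0$, there is a harmonic homeomorphism of $\T(s)$ onto $\T(t)$ if and only if
$t\ge\Theta(s)$.
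\item[(b)] For $t>1$, there is a harmonic homeomorphism of $\T(s)$ onto $\G(t)$ if and only if
$t>1+2\Theta(s)$.
\end{enumerate}
Consequently, for $s,t>1$, there is a harmonic homeomorphism of $\G(s)$ onto $\G(t)$ if and only
if
\[
t>1+2\,\Theta\Bigl(\frac{(s-1)^2}{4s}\Bigr).
\]
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:model} and Theorem~\ref{thm:into} with $D=[-1,0]$.

For (b), put $t'=(t-1)/2$. Let $E_\lambda$ be the closed solid ellipse with horizontal axis
$[-1,0]$ and vertical semi-axis $\lambda$. Each ring $\T(t')\setminus E_\lambda$ is an affine
image of $\G(t)$. So Theorem~\ref{thm:into} shows that $t'>\Theta(s)$ is necessary.

Conversely, assume $t'>\Theta(s)$. Choose $s'>s$ with $\Theta(s')<t'$, and let
$h:\T(s')\to\T(t')$ be a map from Lemma~\ref{lem:model}. Consider the rings
$\Omega_\lambda=h^{-1}(\T(t')\setminus E_\lambda)$. Their unbounded complementary component is
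fixed. The bounded one varies continuously in the Hausdorff metric and shrinks to $[-1,0]$ as
$\lambda\to0$. The modulus of a nondegenerate ring is continuous under such convergence
\cite{Ge}. Hence $\Mod\Omega_\lambda$ is continuous and tends to $\Mod\T(s')>\Mod\T(s)$ as
$\lambda\to0$.

As $\lambda\to\infty$, the diameter of the bounded component tends to infinity, while its
distance from the other component is at most $s'$. Teichm\"uller's theorem
\cite[Chapter III.A]{Ah} bounds the modulus by that of
$\T(\mathrm{distance}/\mathrm{diameter})$, so $\Mod\Omega_\lambda\to0$. Some $\Omega_\lambda$ is
therefore conformally equivalent to $\T(s)$. The conformal map, followed by $h$ and an affine
map, is the required homeomorphism.

Finally, $z\mapsto(z+z^{-1}-2)/4$ maps $\G(s)$ conformally onto $\T((s-1)^2/4s)$.
\end{proof}

\begin{remark}
Problem~\ref{prob:rings} was proposed as a test of the conjectured inequality
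$\Mod_@\Omega^*\ge\log\cosh\Mod\Omega$ \cite[Conjecture 1.3]{IKO2}. One has
$\Mod_@\T(t)=\Mod\T(t)=\log(16t)+o(1)$ as $t\to\infty$. Since $4/(3\pi)<1/2$, \eqref{eq:asym}
shows that the inequality fails for large $s$.

The pair $\T((t-1)/2)$, $\G(t)$ was proposed in \cite[Remark 2.4]{IKO2} as a test of existence
when $\Mod\Omega=\Mod_@\Omega^*$. By \eqref{eq:known} and part (a), $\Theta(s)<s$. Part (b) then
shows that a harmonic homeomorphism exists for this pair.
\end{remark}

\section{A family of counterexamples to target comparison}\label{sec:target}

At a critical modulus, the behavior of a map near the inner boundary can force its values on
the outer boundary. If those values jump across a side of a rectangle, the map cannot cover any
region added beyond that side.

For $d>1$, put
\[
R=\{|\re w|<d,\ |\im w|<1\},\qquad
\mathcal F=\C\setminus\bigl((-\infty,-d]\cup[-1,1]\cup[d,\infty)\bigr).
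\]
As $d$ varies, $\Mod\mathcal F$ takes every value in $(0,\infty)$.

\begin{theorem}\label{thm:target}
Let $R_\circ\supsetneq R$ be a bounded convex domain contained in $\{|\re w|<d\}$, whose closure
meets the lines $\re w=\pm d$ only in the vertical sides of $R$. There is a harmonic
homeomorphism of $\mathcal F$ onto $R\setminus[-1,1]$, but there is none onto
$R_\circ\setminus[-1,1]$.

Consequently, the Target Comparison Principle fails for every nondegenerate source ring.
\end{theorem}

For example, $R_\circ$ may be the convex hull of the two open disks of radius $d$ centered at
$\pm i$.

\begin{proof}
We first construct the map onto the slit rectangle, and then use its real part to exclude the
larger target.

The function
\[
\frac{(w^2-1)(d^2-w^2)}{w^2}=(d+1)^2-\Bigl(w+\frac dw\Bigr)^2
\]
omits $(-\infty,0]$ in $\mathcal F$. Let $p$ be its principal square root, and put
\[
\varphi(w)=\frac1\pi\log\frac{d+w}{d-w},\qquad U=\re\int_i^wp\,d\varphi .
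\]
As in Lemma~\ref{lem:model}, $U$ is single-valued by even reflection. It is odd under
$w\mapsto-\bar w$. In the upper half-plane, $p\varphi'\sim2i/(\pi w)$ at $0$ and
$p\varphi'\sim2id/(\pi w)$ at $\infty$. On the slits, $p\varphi'$ is purely imaginary. Hence $U$
is bounded, equals $\pm1$ on $\pm(0,1]$, and equals $\pm d$ on $\pm[d,\infty)$.

The map $\varphi$ takes $\mathcal F$ onto the strip $|\im\varphi|<1$ with a real segment
removed. Along each non-real horizontal line of that strip, $U$ increases strictly from $-d$ to
$d$. It maps the two real half-lines onto $(-d,-1)$ and $(1,d)$. Thus $U+i\im\varphi$ is a
harmonic diffeomorphism of $\mathcal F$ onto $R\setminus[-1,1]$.

Next, identify $\mathcal F$ conformally with the cylinder $\Cy$ of the same modulus. Let
$[-1,1]$ correspond to $\Gamma_0$ and $(1,d)$ to $\theta=0$. By symmetry, $U$ has the boundary
values $j(\theta)$ on $\Gamma_0$ and $d\,j(\theta)$ on $\Gamma_1$, where
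$j(\theta)=\operatorname{sign}\cos(2\pi\theta/L)$. Near $w=1$ we have
$p\varphi'=O(|w-1|^{1/2})$ and $w-1=O(z^2)$. Therefore
\begin{equation}\label{eq:flat}
U(i\sigma)=1+O(\sigma^3).
\end{equation}

The Poisson kernels of $\Gamma_1$ and $\Gamma_0$ at height $\sigma$ are
\[
P^1_\sigma(\theta)=\frac1\pi\im Z(\theta+i\sigma),\qquad P^0_\sigma=P^1_{\tau-\sigma}.
\]
They are even, and they decrease on $(0,L/2)$ because $\im x<0$ there. Also
$\pi P^1_\sigma/\sigma\to x|_{\Gamma_0}$ uniformly as $\sigma\to0$.

For an even periodic function $E$ that decreases on $(0,L/2)$, put $N(E)=\int_0^LEj\,d\theta$.
The difference of two translates of $E$ is nonnegative on a half-circle and nonpositive on the
other half. Among all half-circles, the one centered at $0$ carries the largest integral of $E$,
and its complement carries the smallest. Hence
\begin{equation}\label{eq:L1}
\int_0^L|E(\theta_+-\theta)-E(\theta_--\theta)|\,d\theta\le2N(E)
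\end{equation}
for all $\theta_\pm$. In this notation, $U(i\sigma)=N(P^0_\sigma)+d\,N(P^1_\sigma)$.

Suppose now that $h=u+iv$ is a harmonic homeomorphism of $\Cy$ onto $R_\circ\setminus[-1,1]$. We
may assume that $\Gamma_0$ corresponds to the slit. Since $h$ is bounded, it is the Poisson
integral of its boundary values. The boundary values $u_0,u_1$ of $u$ satisfy $|u_0|\le1$ and
$|u_1|\le d$.

The image of the circle at height $\sigma$ surrounds $[-1,1]$. So there are points
$\theta_\pm$, depending on $\sigma$, with $u(\theta_++i\sigma)-u(\theta_-+i\sigma)>2$. By
\eqref{eq:L1}, the contribution of $u_0$ to this difference is at most $2N(P^0_\sigma)$. With
\eqref{eq:flat}, we obtain
\[
\int_0^L\bigl(P^1_\sigma(\theta_+-\theta)-P^1_\sigma(\theta_--\theta)\bigr)u_1(\theta)\,d\theta
>2-2N(P^0_\sigma)=2d\,N(P^1_\sigma)+O(\sigma^3).
\]
Divide by $\sigma$, and let $\sigma\to0$ along a sequence for which $\theta_\pm$ converge. The
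function $\Delta(\theta)=x(\theta_+-\theta)-x(\theta_--\theta)$, formed with the limit points,
satisfies
\[
\int_0^L\Delta\,u_1\,d\theta\ge2d\,N(x)>0,\qquad\int_0^L|\Delta|\,d\theta\le2N(x).
\]
Thus $\Delta$ is a nonzero real-analytic function, and $|u_1|=d$ almost everywhere.

By the hypothesis on $R_\circ$, almost all boundary values of $h$ now lie in $\overline R$. So
the image of $h$ lies in $\overline R$, by convexity. This contradicts $R_\circ\supsetneq R$.
\end{proof}

\section{Concluding interpretation}\label{sec:end}

After normalization, Teichm\"uller and Gr\"otzsch targets have the same threshold, because an
affine map can flatten the omitted disk towards its diameter. They differ at the threshold
itself. The extremal dilatation is unique up to the natural symmetries, and for this dilatation
a two-sided thickening of the slit has a strictly positive cost. The threshold is therefore
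attained for $\T(t)$ and not for $\G(t)$.

In Theorem~\ref{thm:target}, by contrast, the critical modulus forces the outer boundary values
onto two parallel segments. The added part of the target is then out of reach. That example
uses a slit as the inner boundary, and Theorem~\ref{thm:into} uses a slit and a ray on one line.
Our arguments do not decide the following extensions.

\begin{problem}
Does the Target Comparison Principle fail for targets bounded by two smooth Jordan curves? Does
$t\ge\Theta(s)$ hold for every injective harmonic map of $\T(s)$ whose image separates
$\{-1,0\}$ from $\{t,\infty\}$?
\end{problem}

\appendix
\section{Algebraic details for the critical point equation}\label{app}

We verify \eqref{eq:deriv}. Write $\xi=\eta+b$, and recall that $x'=-2x\eta$, $\eta'=xr$ and
$X'=-(2-3x)/x^2$. Differentiating $K=X+(1-\nu x)/(x^2\xi)$ gives
\[
x^2\xi^2\,\partial_\theta K=-(2-3x)\xi^2+2(2-\nu x)\eta\xi-(1-\nu x)\,xr .
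\]
Since $2\nu=3-\rho$, the right side equals
\[
-(2-3x)b^2+(3+\rho)\,b\,x\eta+(2+\rho x)\eta^2-(1-\nu x)\,xr .
\]
By \eqref{eq:eta} and the definition of $r$,
\begin{align*}
(2+\rho x)\eta^2&=-\rho x^2+(\rho\gamma-2)x+2\gamma+3\eps\rho+\frac{(6-\rho)\eps}x-\frac{2\eps}{x^2},\\
(1-\nu x)\,xr&=-\nu x^2+x-3\eps\nu+\frac{(3+2\nu)\eps}x-\frac{2\eps}{x^2}.
\end{align*}
The negative powers of $x$ cancel in the difference, because $3+2\nu=6-\rho$. What remains is
\[
\tfrac32(1-\rho)x^2-(3-\rho\gamma)x+2\gamma+3\eps(\rho+\nu).
\]
Adding the terms that contain $b$ explicitly gives \eqref{eq:deriv}.

\end{document}
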